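# A non-abelian quotient of connected components for dependent theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a type definable group $G$ in a dependent theory, the quotient $G^{00}/G^{\infty}$ need not be abelian if $G$ may have infinitely many variables. A counterexample exists already in real closed fields. For every inverse limit of groups definable in an o-minimal field we determine whether this quotient is abelian, and show that otherwise it contains a non-abelian free group.

## §0 Introduction

Let $T$ be a complete dependent (NIP) theory, $\mathfrak C$ its monster model and $M\prec\mathfrak C$ a small model. Let $G$ be a group type definable over $M$, in a small but possibly infinite tuple of variables. Our groups will be *pro-definable*, that is, inverse limits of small directed systems of $M$-definable groups and homomorphisms.

Among the subgroups of $G$ of bounded index there is a smallest one type definable over $M$, denoted $G^{00}$. There is also a smallest one invariant under $\operatorname{Aut}(\mathfrak C/M)$, denoted $G^\infty$ (or $G^{000}$). Both are normal, and
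$$X_M(G):=\{a^{-1}b: a,b\in G,\ a\equiv_M b\}\ \subseteq\ G^\infty\ \subseteq\ G^{00}.$$
We show that $G^{00}/G^\infty$ can be very far from abelian.

Shelah [Sh:876], continuing Baldwin and Saxl [BaSx76], proved that $G^{00}$ does not depend on $M$. The same was proved for $G^\infty$ by Shelah [Sh:886] for abelian groups and by Gismatullin [Gi11] in general. Hrushovski and Pillay [HP11] showed that the two subgroups coincide for definably amenable groups.

Conversano and Pillay [CP12] found the first groups in which they differ. They proved in [CP15] that for a group definable in an o-minimal field, $G^{00}/G^\infty$ is a compact abelian Lie group modulo a dense finitely generated subgroup. Gismatullin and Krupiński [GiKr15] gave more examples, using central extensions. This leaves the question whether the quotient is abelian for all groups in dependent theories. To our knowledge it is abelian in every dependent example computed so far.

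In §1 we answer the question negatively for pro-definable groups. For $G=\prod_n SO(n,1)^\circ$ we get $G^{00}=G$, while $G/G^\infty$ is perfect and contains every compact metrizable group. No central extension is involved. The point is that the orthogonal factor in the polar decomposition of $SO(n,1)$ is multiplicative up to an error of bounded rank, however large $n$ is. This can be compared with Kazhdan's approximate representations [Ka82], where the error is measured in norm.

In §2 we settle the question for all pro-definable groups in o-minimal fields. The quotient is abelian exactly when $p/q$ is bounded as $SO(p,q)$, $SU(p,q)$, $Sp(p,q)$, with $p\ge q\ge1$, range over the simple factors of the group. Otherwise it contains a free group of rank two. One step uses the rank reduction argument of Tavgen' [Ta90]. In §3 we put the counterexample in a single variable, modulo a type definable equivalence relation.

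We do **not** settle the question for a single definable group in an arbitrary dependent theory. Remark 3.2 explains the obstacle.

## §1

For a square matrix $x$ write $\rho(x)=\operatorname{rank}(x-1)$. For a matrix over an ordered field whose entries are bounded by integers, $\operatorname{st}(x)$ is its real standard part.

**1.1 Lemma.** *Let $T$ be an o-minimal expansion of a real closed field. Under the hypothesis $\circledast$ below:*

- $(\alpha)$ *the map $g\mapsto f(g)N$ is a homomorphism from $S$ onto $K/N$, and its kernel contains $S^\infty$;*
- $(\beta)$ *$\prod_\lambda Y_\lambda\subseteq X_M(S)$;*
- $(\gamma)$ *$Y_\lambda$ contains the unipotent elements of $S_\lambda(\mathfrak C)$, every definable copy of $(\mathfrak C^{>0},\cdot)^j$ in $S_\lambda(\mathfrak C)$, and the infinitesimal elements of every definable copy of $SO(2,\mathfrak C)^j$ in $S_\lambda(\mathfrak C)$.*

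$\circledast$

- $(a)$ *$\Lambda$ is small. For $\lambda\in\Lambda$, $S_\lambda$ is a semialgebraic matrix group defined over the real algebraic numbers, and $S_\lambda(\mathbb R)$ is connected, semisimple and closed under transposition. Put $S=\prod_\lambda S_\lambda(\mathfrak C)$.*
- $(b)$ *$g=b(g)k(g)$ is the polar decomposition, with $b(g)$ symmetric positive definite and $k(g)$ orthogonal. The integer $r_\lambda\ge1$ satisfies $\rho(b(g))\le r_\lambda$ for all $g\in S_\lambda(\mathbb R)$.*
- $(c)$ *$K_\lambda$ is the group of orthogonal matrices in $S_\lambda(\mathbb R)$, and*
$$K=\prod_\lambda K_\lambda,\qquad N=\Big\{x\in K:\ \sup_\lambda \rho(x_\lambda)/r_\lambda<\infty\Big\}.$$
- $(d)$ *$f:S\to K$ is given by $f(g)_\lambda=\operatorname{st}k(g_\lambda)$.*
- $(e)$ *$Y_\lambda$ is the union of the groups $B^{00}$, where $B$ ranges over the abelian subgroups of $S_\lambda(\mathfrak C)$ definable with any parameters.*

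*Proof.* Both polar factors of an element of $S_\lambda(\mathbb R)$ lie in $S_\lambda(\mathbb R)$. This statement and the bound in $(b)$ are first order, so they hold over $\mathfrak C$.

$\circledast_1$ $N$ is a normal subgroup of $K$.

[Why? On invertible matrices, $\rho$ is invariant under inversion and conjugation, and $\rho(xy)\le\rho(x)+\rho(y)$.]

$\circledast_2$ For $g,h\in S$ and every $\lambda$,
$$\rho\big(f(gh)_\lambda\, f(h)_\lambda^{-1}f(g)_\lambda^{-1}\big)\le 3r_\lambda .$$

[Why? In the coordinate $\lambda$ we have
$$k(gh)\,k(h)^{-1}k(g)^{-1}=b(gh)^{-1}\cdot b(g)\cdot k(g)b(h)k(g)^{-1},$$
and each of the three factors on the right has $\rho\le r_\lambda$. The standard part map is multiplicative on orthogonal matrices. It does not increase rank, since a minor which vanishes has standard part zero.]

So $g\mapsto f(g)N$ is a homomorphism. It is onto, because the real algebraic points are dense in $K_\lambda$ and $\mathfrak C$ is saturated. Automorphisms of $\mathfrak C$ do not change $f$, so the kernel is invariant. Its index is at most $|K|$, which is bounded. This proves $(\alpha)$.

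For $(\beta)$ we use a theorem of Hrushovski and Pillay [HP11, 5.6 and 5.10]: *if $T$ is dependent and $B$ is a definably amenable group definable over a small model $M$, then $B^{00}=X_M(B)$.* Abelian groups are definably amenable. The theorem passes to inverse limits:

$\circledast_3$ Let $B=\varprojlim B_i$ be pro-definable over $M$, with each $B_i$ definably amenable. If $y\in B$ and $y_i\in B_i^{00}$ for all $i$, then $y\in X_M(B)$.

[Why? Consider the conditions "$a,b\in B$, $a\equiv_M b$, $a^{-1}b=y$". Finitely many of them involve only coordinates below some index $i$. Those coordinates are $M$-definable functions of the $i$-th one. So it suffices to find $a_i\equiv_M b_i$ in $B_i$ with $a_i^{-1}b_i=y_i$, and the theorem provides them. Now use compactness.]

Let $y_\lambda\in B_\lambda^{00}$, with $B_\lambda$ as in $(e)$. Choose a small model $M'\supseteq M$ over which all the $B_\lambda$ are defined. For finite $F\subseteq\Lambda$, the group $(\prod_{\lambda\in F}B_\lambda)^{00}$ meets each factor in a type definable subgroup of bounded index. Hence it contains $(y_\lambda)_{\lambda\in F}$. By $\circledast_3$,
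$$y\in X_{M'}\Big(\prod_\lambda B_\lambda\Big)\subseteq X_M(S).$$
This proves $(\beta)$.

A unipotent element $u$ lies in the definable subgroup $\{\exp(t\log u):t\in\mathfrak C\}$ of $S_\lambda(\mathfrak C)$. So for $(\gamma)$ we may assume that $B$ is $(\mathfrak C,+)$, $(\mathfrak C^{>0},\cdot)$ or $SO(2,\mathfrak C)$. Let $y\in B$, with $y$ infinitesimal in the third case.

In the first two cases take $c>\operatorname{dcl}(My)$. In the third take a positive infinitesimal rotation $c$ larger than all infinitesimal rotations in $\operatorname{dcl}(My)$. Then $c$ and its translate by $y$ realize the same cut over $M$. By o-minimality they have the same type over $M$, so $y\in B^{00}$. $\square_{1.1}$

**1.2 Theorem.** *Let $T$ be an o-minimal expansion of a real closed field, and let*
$$G=\prod_{n\ge2}SO(n,1)^\circ(\mathfrak C),$$
*where $^\circ$ denotes the semialgebraic identity component. Then:*

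- $(\alpha)$ *$G^{00}=G$;*
- $(\beta)$ *$G/G^\infty$ is isomorphic to*
$$\Big(\prod_{n\ge2}SO(n,\mathbb R)\Big)\Big/\big\{(x_n):\ \sup_n\operatorname{rank}(x_n-1)<\infty\big\};$$
- $(\gamma)$ *every element of $G^{00}/G^\infty$ is a commutator, and every compact metrizable group embeds in $G^{00}/G^\infty$ as an abstract group.*

*Proof.* Let $S_n=SO(n,1)^\circ$ act on the span of $e_0,\dots,e_n$, where $e_0$ is the negative basis vector. Then $K_n=SO(n,\mathbb R)$. A symmetric positive definite element of $S_n$ is conjugate to a hyperbolic rotation in the plane $\langle e_0,e_1\rangle$. So Lemma 1.1 applies with $r_n=2$, and the group in $(\beta)$ is $K/N$. Also $b(g)\in Y_n$ for every $g\in S_n(\mathfrak C)$, by 1.1$(\gamma)$.

$\circledast_1$ Every element of $SO(2,1)^\circ$ is a product of four unipotent elements.

[Why? This group is the image of $SL_2$. A matrix in $SL_2$ with non-zero lower left entry is a product of three elementary matrices: upper, lower, upper. Any other matrix acquires a non-zero lower left entry after right multiplication by a lower elementary matrix.]

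$\circledast_2$ If $g\in S_n(\mathfrak C)$ and $\rho(\operatorname{st}k(g))\le m$, then $g\in Y_n^{2m+2}$.

[Why? In a suitable orthonormal basis over $\mathfrak C$, the matrix $k(g)$ is a product of rotations in pairwise orthogonal planes. Taking standard parts, we see that at most $m/2$ of these rotations are not infinitesimal.

The product of the infinitesimal ones lies in $Y_n$ by 1.1$(\gamma)$. A rotation in a plane $P$ lies in the copy of $SO(2,1)^\circ$ acting on $P\oplus\langle e_0\rangle$, so it lies in $Y_n^4$ by $\circledast_1$. The remaining factor $b(g)$ lies in $Y_n$.]

Suppose $f(g)\in N$. Then $\circledast_2$ applies to all coordinates of $g$ with the same $m$. By 1.1$(\beta)$ we get $g\in X_M(G)^{2m+2}\subseteq G^\infty$. Together with 1.1$(\alpha)$ this proves $(\beta)$.

In particular $G^{00}$ contains every element of finite support. Each formula in the type defining $G^{00}$ mentions only finitely many coordinates, so it holds throughout $G$. This proves $(\alpha)$.

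For $n\ge3$ every element of $SO(n,\mathbb R)$ is a commutator [Go49], and the factor $n=2$ is contained in $N$. So every element of $K/N$ is a commutator.

Finally, let $C$ be a compact metrizable group. By the Peter–Weyl theorem there are representations $\sigma_j:C\to SO(d_j,\mathbb R)$, $j<\omega$, which separate points. Assign distinct coordinates $n(j,s)\ge sd_j$ to the pairs $(j,s)$ with $s\ge1$. In the coordinate $n(j,s)$ let $C$ act by $s$ copies of $\sigma_j$, and in all other coordinates let it act trivially. If $\sigma_j(c)\ne1$, then the image of $c$ has $\rho\ge s$ in the coordinate $n(j,s)$, for every $s$. So $C\to K/N$ is injective. $\square_{1.2}$

**1.3 Remark.** The proof also says something about the definable groups $S_n$. If $a\equiv_M b$ then $f(a)=f(b)$, so $\circledast_2$ of 1.1 gives $\rho(f(x))\le 6$ for $x\in X_M(S_n)$. The same inequality then gives $\rho(f(x))\le12m$ for $x\in X_M(S_n)^m$. Thus $S_n^\infty=S_n$, but for $n\ge3$ some commutator needs at least $(n-1)/12$ factors from $X_M(S_n)$. So the commutativity proved in [CP15] has no uniform version.

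## §2

Let $\mathfrak g$ be a non-compact simple real Lie algebra. Put $\iota(\mathfrak g)=p/q$ if $\mathfrak g$ is $\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ or $\mathfrak{sp}(p,q)$ with $p\ge q\ge1$, and $\iota(\mathfrak g)=1$ otherwise. For the finitely many algebras with more than one such description, use any one.

We need the following facts about a definably connected group $H$ definable in an o-minimal expansion of a real closed field.

- By [PPS00] and [PPS02], $H$ has a largest definable solvable normal subgroup $R$, and $H/R$ is a finite direct product of definably simple groups. Each of these is definably isomorphic to the $\mathfrak C$-points of a semialgebraic group over the real algebraic numbers, whose real points form a connected adjoint simple Lie group.
- By [HPP08] and [CP12, §4], a definable group which is definably compact modulo a definable solvable normal subgroup is definably amenable.

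Call the non-compact factors of $H/R$ the *simple factors* of $H$. If $H$ is not definably connected, use those of its identity component.

Now let $G=\varprojlim G_i$ be pro-definable. By the descending chain condition on definable subgroups, we may and do assume that the transition maps are onto. The simple factors of $G$ are those of the $G_i$.

**2.1 Theorem.** *Assume*

- $(a)$ *$T$ is an o-minimal expansion of a real closed field;*
- $(b)$ *$G=\varprojlim G_i$ is pro-definable over $M$;*
- $(c)$ *$\iota(G)$ is the supremum of $\iota(\mathfrak g)$ over the Lie algebras $\mathfrak g$ of the simple factors of $G$ (and is $1$ if there are none).*

*Then:*

- $(\alpha)$ *if $\iota(G)<\infty$, then $G^{00}/G^\infty$ is abelian;*
- $(\beta)$ *if $\iota(G)=\infty$, then some quotient of $G^{00}/G^\infty$ contains $SO(3,\mathbb R)$. In particular, $G^{00}/G^\infty$ contains a non-abelian free group.*

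*Proof.* The inverse limit of the identity components of the $G_i$ is type definable over $M$ and has bounded index. So we may assume that each $G_i$ is definably connected. Let $A_i$ be the kernel of the map from $G_i$ onto the product of its simple factors. Then $A_i$ is definably amenable.

$\circledast_1$ There is an exact sequence of pro-definable groups over $M$
$$1\to A\to G\to S\to1,\qquad A=\varprojlim A_i,\qquad S=\prod_{\lambda\in\Lambda}S_\lambda(\mathfrak C),$$
where the $S_\lambda$ are the simple factors of $G$.

[Why? For $j\ge i$, the image of $A_j$ in $G_i/A_i$ is a definable normal subgroup, hence a subproduct. It is also definably compact modulo a solvable normal subgroup, so it is trivial. The induced surjection $G_j/A_j\to G_i/A_i$ between products of simple groups is, up to isomorphism, the projection onto a subproduct. Pass to the limit. Surjectivity follows by compactness.]

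For each $\lambda$ fix a Cartan decomposition $\mathfrak g_\lambda=\mathfrak k_\lambda\oplus\mathfrak p_\lambda$ over the real algebraic numbers, the standard one for the three families above. Realize $S_\lambda$ by its adjoint action, in a basis orthonormal for the associated inner product.

$\circledast_2$ Lemma 1.1 applies to $S$ with $r_\lambda=2\dim\mathfrak p_\lambda$.

[Why? A symmetric positive definite element of $S_\lambda(\mathbb R)$ is $\exp(\operatorname{ad}Z)$ for some $Z\in\mathfrak p_\lambda$. Since $\operatorname{ad}Z$ maps $\mathfrak k_\lambda$ into $\mathfrak p_\lambda$, its rank is at most $2\dim\mathfrak p_\lambda$.]

The next three steps concern real Lie groups.

$\circledast_3$ Let $H$ be a connected linear simple Lie group of real rank one, and let $V,V^-$ be opposite maximal unipotent subgroups. Then $H=(VV^-)^L$ for some $L$ depending only on the Lie algebra of $H$.

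[Why? The sets $(VV^-)^L$ are $\sigma$-compact and cover $H$, so one of them has interior. It follows that every compact subset of $H$ lies in one of them.

Take the Iwasawa decomposition $H=K_HD_HV$, where $K_H$ is compact and $D_H$ is the split torus. There is a homomorphism $SL_2(\mathbb R)\to H$ whose image contains $D_H$ and which maps the upper and lower elementary matrices into $V$ and $V^-$. So $D_H\subseteq(VV^-)^2$, as in $\circledast_1$ of 1.2. Hence some $L$ works for $H$.

Only finitely many connected linear groups have a given simple Lie algebra, so $L$ can be chosen to depend on the Lie algebra alone.]

$\circledast_4$ There is an absolute constant $L$ with the following property. If $\mathfrak g_\lambda$ is outside the three families, then every element of $S_\lambda(\mathbb R)$ is a product of $2L$ unipotent elements.

[Why? We use Tavgen's argument. Let $U,U^-$ be opposite maximal unipotent subgroups. For a simple restricted root $\alpha$, let $U_{\pm\alpha}$ be the root groups, including the root spaces of $\pm2\alpha$. Let $H_\alpha$ be the rank one group which they generate.

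Outside the three families, all restricted root multiplicities are at most $8$ (see the tables in [Kn02]). So only finitely many Lie algebras occur for the $H_\alpha$. By $\circledast_3$, a single $L$ gives $H_\alpha=(U_\alpha U_{-\alpha})^L$ in all cases.

Write $U=U_\alpha W$ and $U^-=U_{-\alpha}W^-$, where $W,W^-$ are the unipotent radicals of the two opposite parabolic subgroups attached to $\alpha$. They are normalized by $H_\alpha$. Therefore
$$(UU^-)^L=(U_\alpha U_{-\alpha})^L(WW^-)^L=H_\alpha\,(WW^-)^L .$$
So $(UU^-)^L$ is invariant under left multiplication by every $H_\alpha$. These groups generate $S_\lambda(\mathbb R)$, hence $(UU^-)^L=S_\lambda(\mathbb R)$.]

$\circledast_5$ There is an absolute constant $L'$ with the following property. Every element of $SO(p,q)^\circ$, $SU(p,q)$ or $Sp(p,q)$, where $p\ge q\ge1$ and the Lie algebra is simple, is a product of at most $L'(\lceil p/q\rceil+1)+1$ unipotent elements and one element of a split torus.

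[Why? By $\circledast_3$, choose $L'$ so that every element of $SO(2,1)^\circ$, $SU(1,1)$ and $Sp(1,1)$ is a product of $L'$ unipotent elements. Call an element *easy* if it lies in a direct product of copies of these three groups acting on pairwise orthogonal subspaces. An easy element is again a product of $L'$ unipotent elements.

By the Iwasawa decomposition it suffices to treat the maximal compact subgroup. This subgroup is connected, so by conjugation it suffices to write each element of its standard maximal torus as a product of $\lceil p/q\rceil+1$ easy elements. Let $e_1,\dots,e_p$ be the positive basis vectors and $e'_1,\dots,e'_q$ the negative ones.

*The case of $SO(p,q)^\circ$.* The torus consists of rotations in $\lfloor p/2\rfloor$ positive planes and $\lfloor q/2\rfloor$ negative planes. Divide the positive planes into at most $\lceil p/q\rceil$ batches of size at most $q$. Within each batch, adjoin a different vector $e'_j$ to each plane. This shows that the part of our element belonging to the batch is easy. The negative planes form one more batch, with vectors $e_i$ adjoined.

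*The case of $Sp(p,q)$.* The torus is diagonal. Divide the $e_i$ into $\lceil p/q\rceil$ batches of size at most $q$, the first of size exactly $q$. Match each batch injectively with vectors $e'_j$, and use the copies of $Sp(1,1)$ on the matched pairs. The first batch also accounts for the diagonal entries at the $e'_j$.

*The case of $SU(p,q)$.* Start with the path $e'_1,e_1,e'_2,e_2,\dots,e'_q,e_q$, and attach the remaining $e_i$ as evenly as possible to the $e'_j$. We obtain a tree in which all degrees are at most $\lceil p/q\rceil+1$. Each edge carries a circle $\operatorname{diag}(z,z^{-1})$ inside a copy of $SU(1,1)$. By removing leaves one at a time, we see that the torus is the product of these circles. The edges of the tree can be divided into $\lceil p/q\rceil+1$ matchings, and each matching contributes an easy element.]

For a fixed group, the conclusions of $\circledast_4$ and $\circledast_5$ are first order, so they hold over $\mathfrak C$. Those of $\circledast_5$ pass to the adjoint group. By 1.1$(\gamma)$ we obtain an absolute constant $c$ such that
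$$S_\lambda(\mathfrak C)=Y_\lambda^{\,c\lceil\iota(\mathfrak g_\lambda)\rceil}\qquad\text{for every }\lambda .$$

$\circledast_6$ We have $S^{00}=S$. If $\iota(G)<\infty$, then also $S^\infty=S$.

[Why? By the last equation and 1.1$(\beta)$, every element of finite support lies in $S^\infty$. So $S^{00}=S$, as in 1.2. If $\iota(G)<\infty$, then the exponents are bounded, and 1.1$(\beta)$ applies to every element of $S$.]

$\circledast_7$ $[G^{00},A]\subseteq G^\infty$.

[Why? By Shelah's theorem [Sh:876], $A_i^{00}$ is the smallest bounded index subgroup of $A_i$ type definable over any small set. So it is preserved by definable automorphisms, and hence is normal in $G_i$.

The kernel of the action of $G_i$ on the bounded set $A_i/A_i^{00}$ is
$$\{g\in G_i:\ [g,a]\in A_i^{00}\text{ for all }a\in A_i\}.$$
This subgroup has bounded index and is type definable over $M$. So its preimage in $G$ contains $G^{00}$.

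Thus for $g\in G^{00}$ and $a\in A$, the $i$-th coordinate of $[g,a]$ lies in $A_i^{00}$ for every $i$. By $\circledast_3$ of 1.1, we get $[g,a]\in X_M(A)\subseteq G^\infty$.]

We now prove $(\alpha)$. The image of $G^\infty$ in $S$ is invariant over $M$ and has bounded index. By $\circledast_6$ it is all of $S$. Hence
$$G^{00}=G^\infty\cdot(A\cap G^{00}).$$
By $\circledast_7$ the image of $A\cap G^{00}$ in $G^{00}/G^\infty$ is central. So this quotient is abelian.

We turn to $(\beta)$. The image of $G^{00}$ in $S$ is type definable over $M$ and has bounded index, so it is $S$ by $\circledast_6$. By 1.1$(\alpha)$, the composite $G\to S\to K/N$ has an $M$-invariant kernel of bounded index. It therefore induces a surjection
$$G^{00}/G^\infty\longrightarrow K/N .$$

It remains to embed $SO(3,\mathbb R)$ in $K/N$. Suppose $\mathfrak g_\lambda$ belongs to one of the three families, with $p\ge3$. Put $s=\lfloor p/3\rfloor$, so that $s\ge p/5$. Let $\sigma_\lambda$ be the composite
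$$SO(3,\mathbb R)\to SO(p,\mathbb R)\to K_\lambda,$$
where the first map uses $s$ diagonal blocks. For all other $\lambda$ let $\sigma_\lambda$ be trivial.

In the first case $\mathfrak g_\lambda$ contains $\mathfrak{so}(p)$. As a representation of $SO(3,\mathbb R)$, it therefore contains
$$\textstyle\bigwedge^2(\mathbb R^3\otimes\mathbb R^s)\ \supseteq\ \bigwedge^2\mathbb R^3\otimes \operatorname{Sym}^2\mathbb R^s,$$
which is a sum of $s(s+1)/2$ copies of the standard representation. On the other hand $r_\lambda=2\dim\mathfrak p_\lambda\le8pq$. So for $h\ne1$,
$$\frac{\rho(\sigma_\lambda(h))}{r_\lambda}\ \ge\ \frac{s(s+1)}{8pq}\ \ge\ \frac{p}{200\,q}.$$
As $\iota(G)=\infty$, this is unbounded, so $(\sigma_\lambda(h))_\lambda\notin N$. Thus $SO(3,\mathbb R)$ embeds in $K/N$.

Finally, $SO(3,\mathbb R)$ contains a free group of rank two. Any lifts of its generators to $G^{00}/G^\infty$ again generate a free group. $\square_{2.1}$

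## §3

The infinite tuple of variables can be replaced by one variable, if equality in the group is allowed to be type definable.

**3.1 Claim.** *There are a countable dependent theory $T^*$, a sort $P$, an equivalence relation $E$ on $P$ and a group law on $P/E$ such that:*

- $(\alpha)$ *$E$ and the graph of the group law are type definable over $\emptyset$;*
- $(\beta)$ *the group $P/E$ satisfies all the conclusions of Theorem 1.2.*

*Proof.* To the theory of real closed fields add a sort $P$ and functions $\pi_n:P\to SO(n,1)^\circ$ for $n\ge2$. Let $T_m$, in the language with $\pi_2,\dots,\pi_m$, say that
$$(\pi_2,\dots,\pi_m):P\to\prod_{n\le m}SO(n,1)^\circ$$
is onto and has infinite fibres. Let $T^*=\bigcup_m T_m$.

Each $T_m$ is complete, by a back and forth argument fibre by fibre. It has a model interpretable in a real closed field, namely the one in which $P$ is the product of $\prod_{n\le m}SO(n,1)^\circ$ with the field. So $T_m$ is dependent. As $T_m\subseteq T_{m+1}$, the theory $T^*$ is complete and dependent.

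In a model of $T_m$ whose fibres all have the same cardinality, every automorphism of the field extends to the model. The extension can be chosen to be the identity on the fibres over fixed points. It follows that two tuples from the field have the same type over a model of $T^*$ whenever they have the same type over its field sort. So the proof of Theorem 1.2 remains valid in $T^*$.

Let $xEy$ mean that $\pi_n(x)=\pi_n(y)$ for all $n$. By saturation, the maps $\pi_n$ identify $P/E$ with the group $G$ of Theorem 1.2. The group law is given by the conditions $\pi_n(z)=\pi_n(x)\pi_n(y)$, $n\ge2$. $\square_{3.1}$

**3.2 Remark.** The group $G$ of Theorem 1.2 is not isomorphic to a definable group in any dependent theory. To see this, choose non-commuting elements $a_n,b_n$ in the $n$-th factor. For a set $I$ of indices let $b_I$ have coordinates $b_n$ for $n\in I$ and $1$ elsewhere. Then $a_n$ commutes with $b_I$ exactly when $n\notin I$, so the formula $xy=yx$ would have the independence property.

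Nor can a definable counterexample arise just from an extension with amenable kernel. The proofs of $\circledast_7$ and $(\alpha)$ in 2.1 give the following in every dependent theory. If $G$ is definable, $A$ is a definable, definably amenable normal subgroup, and $(G/A)^{00}=(G/A)^\infty$, then $G^{00}/G^\infty$ is abelian.

A definable group in a dependent theory, with definable homomorphisms onto all the finite products $\prod_{n\le m}SO(n,1)^\circ$ over a real closed field, would be a counterexample. We do not know whether such a group exists.
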